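# Proof of chaos and single-input control in the periodically driven discrete fractional order memristive Duffing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogunjo and Fuwape reported, from bifurcation diagrams, that the discrete fractional order memristive Duffing oscillator is chaotic for orders between 0.465 and 0.562. Here chaos is proved at their parameters, with the full memory, for every order in [0.465, 0.565]. The proof also covers every slower forcing. In each late half-cycle, the time at which the oscillator switches can be chosen freely among at least ten values, and every infinite sequence of choices is realized by a bounded solution. This gives an explicit positive lower bound for the topological entropy. A single control input that tends to zero steers any initial state onto any of these solutions.

## 1 Introduction

Chaos in maps without memory can often be proved by finding a horseshoe. Fractional order maps are harder, because each state depends on the whole past with power-law weights. Their linear stability theory is well developed [1]. Their chaos has mostly been studied through bifurcation diagrams, periodic points and numerical indicators [2–4].

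Ogunjo and Fuwape [5] introduced a discrete fractional Duffing oscillator containing a memristor [6]. They found it numerically to be chaotic for $0.465<\nu<0.562$, suggested its use as a switch, and simulated a two-input tracking controller. Ouannas et al. [7] later examined a discrete fractional Duffing system with the 0–1 test and complexity measures. I know of no proof of chaos for the oscillator of [5]. Anti-integrable methods [8, 9] need a small parameter that its coefficients do not supply.

This paper proves chaos in the coin-tossing sense [10] on an interval containing the whole reported window. The main tool is an exact factorization that turns the memory into a positive, decreasing weight acting on a nonnegative cubic. It is a discrete relative of the splitting of fractional oscillations into oscillatory and completely monotone parts [11]. Solutions then land on a repelling branch, as in Marotto's snap-back mechanism [12]. They are found by a fixed point argument in the spirit of covering relations [13].

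## 2 Methods

### 2.1 Memristors

The memristor of [5] contributes the restoring force $(\omega_0^2+3\beta x^2)x$. The chaotic window was reported for
$$(f_1,\omega_0^2,3\beta,f_2,\varpi)=(0.9,-0.35,1.5,0.4,0.0002),$$
where $f_1$ is the forcing amplitude, $f_2$ the damping and $\varpi$ the frequency.

### 2.2 Fractional order systems

For $0<\nu<1$, the Caputo-like delta equation $\Delta^\nu x=h$ [14] is equivalent to
$$x_t=x_0+\sum_{s<t}\binom{t-s-2+\nu}{t-s-1}h_s .$$
For the power series $\hat x=\sum x_tz^t$, this reads $(1-z)^\nu\big(\hat x-x_0/(1-z)\big)=z\hat h$.

### 2.3 System description

The oscillator is
$$\Delta^\nu x=y,\qquad \Delta^\nu y=F_t+0.35x-1.5x^3-0.4y,\qquad F_t=0.9\sin(\varpi t+\vartheta).\tag{1}$$
Throughout, $0.465\le\nu\le0.565$, $0<\varpi\le0.0002$, and $\vartheta$ is arbitrary. Put $\psi(x)=1.5x^3-2.25x$. Eliminating $y$ gives
$$a(z)\hat x=z^2\sum_t\big(F_t-\psi(x_t)\big)z^t+r(z),\tag{2}$$
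where
$$a(z)=(1-z)^{2\nu}+0.4z(1-z)^\nu+1.9z^2=1-pz+k_0z^2-\sum_{j\ge1}\mu_jz^{j+2},$$
$$r(z)=(1-z)^{\nu-1}\big[x_0((1-z)^\nu+0.4z)+y_0z\big],\qquad y_0=x_1-x_0 .$$
Here $p=2\nu-0.4$, $k_0=2\nu^2-1.4\nu+1.9$, and
$$\mu_j=M_j-M_{j+1},\qquad M_j=S_{j+1}(2\nu)+0.4S_j(\nu),\qquad S_j(\alpha)=\prod_{i=1}^j(1-\alpha/i).$$

Write $\langle a,b\rangle=a+(b-a)w$, where $w=10(\nu-0.465)\in[0,1]$.

**Lemma 1.** There are real $P,Q$ such that
$$C(z)=\frac{1-Pz+(2.25-Q)z^2}{a(z)}=1+\sum_{j\ge1}\gamma_jz^j,$$
where
$$\gamma_j=\int_0^1s^{j-1}\sigma\,ds,\qquad \mu_j=\int_0^1s^{j-1}\sigma_0\,ds,\qquad 0\le\sigma\le.635\sigma_0,\qquad \gamma_j\ge.464\mu_j .$$
With $\Gamma=\sum_{j\ge1}\gamma_j$,
$$\begin{aligned}
\langle.492,.712\rangle&\le P\le\langle.497,.715\rangle,&\langle.567,.505\rangle&\le Q\le\langle.58,.515\rangle,\\
\langle.0336,.0154\rangle&\le\gamma_1\le\langle.038,.018\rangle,&\langle.144,.063\rangle&\le\Gamma\le\langle.1525,.069\rangle .
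\end{aligned}\tag{3}$$

*Proof.* Put $s=1/z$. Then $a/z^2=A(s)=Z^2+0.4Z+1.9$, where $Z=s(1-1/s)^\nu$ is analytic off $[0,1]$. On the upper side of the cut, $Z=\rho e^{i\pi\nu}$ with $\rho=s^{1-\nu}(1-s)^\nu\le.505$. Thus $|A-1.9|<.5$ on the cut.

Since $A\sim s^2$ at infinity, the argument principle gives exactly two zeros. They are nonreal, because $A>0$ whenever $Z$ is real. Let $B(s)=s^2-Ps+2.25-Q$ have these zeros. Cauchy's formula for $A$ and $B/A$ gives the representations, with $c=\cos\pi\nu$ and
$$\sigma_0=\pi^{-1}\rho\sin(\pi\nu)(0.4+2c\rho)\ge0,\qquad \sigma=B\sigma_0/|A|^2 .$$
Comparing coefficients gives $P=p-\gamma_1$, $Q=2.25-k_0+p\gamma_1-\gamma_2$, and
$$k_0\gamma_j-p\gamma_{j+1}+\gamma_{j+2}=\mu_j+\sum_{i=1}^{j-1}\gamma_i\mu_{j-i}.\tag{4}$$
On $[0,1]$ we have $1.61\le k_0-ps+s^2\le1.9+M_1\le2.152$. Hence $\gamma_j\ge.464\mu_j$, $\gamma_1\le.0382$ and $\gamma_2\le.0211$. It follows that
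$$B\le\bar B:=s^2-(p-.018)s+k_0+.0211 .$$
Since $\rho^4\ge.4\rho^2-.04$,
$$|A|^2\ge3.57-3.24\rho^2+7.6c^2\rho^2+.8c\rho(1.9+\rho^2).$$
For $\nu\le\frac12$, use $c\ge3.13(\frac12-\nu)$ and $1.9+\rho^2\ge4.267\rho$. For $\nu\ge\frac12$, use $7.6c^2\rho^2\ge.76|c|\rho-.019$. The bound $B\le.635|A|^2$ then follows, respectively, from
$$\bar B+2.0574\,e^{-3.29(1/2-\nu)}\rho^2\le2.2669,\qquad \bar B+2.0574\rho^2+.972(\nu-\tfrac12)\le2.2548 .$$
Both left sides are convex in $\nu$. At $\nu=.465,\ .5,\ .565$, the weighted AM–GM inequality bounds $\rho^2$ by
$$1.025s(1-s)+.02s^2,\qquad s(1-s),\qquad .87s(1-s)+.13(1-s)^2 .$$
The resulting quadratics have maxima below $2.258$, $2.236$ and $2.241$. This proves $\sigma\le.635\sigma_0$.

Finally, (4) and the value $C(1)$ give
$$k_0\gamma_1=\mu_1+p\gamma_2-\gamma_3,\qquad 1.9\Gamma=M_1+(1-p)\gamma_1+\gamma_2 .$$
Substitute the first identity in $P$ and $Q$, and use $.464\mu_j\le\gamma_j\le.635\mu_j$ for $j=2,3$. This gives (3). ∎

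In particular, $\gamma_j$ is positive, decreasing and convex in $j$. From $S_j(\alpha)\le(1.78j)^{-\alpha}$ we also get $\sum_{j\ge3000}\gamma_j<.005$.

Multiply (2) by $C$ and put $g(x)=1.5x^3-Qx$. System (1) is then equivalent to
$$g(x_t)=W_t:=G_t+Px_{t+1}-x_{t+2}\qquad(t\ge0),\tag{5}$$
$$G_t=\Phi_t-\sum_{i=1}^t\gamma_i\psi(x_{t-i})+\epsilon_t,\qquad \Phi_t=F_t+\sum_{i\ge1}\gamma_iF_{t-i}.$$
The term $\epsilon_t$ is affine in $(x_0,x_1)$, with coefficients tending to zero. The sequence $\Phi_t$ is a sinusoid of amplitude $0.9|C(e^{i\varpi})|$. Since $|a(e^{i\varpi})-1.9|<.0088$, this amplitude lies between $.895(1+\Gamma)$ and $.9(1+\Gamma)$.

## 3 Results and discussion

### 3.1 Chaos analysis

**Theorem 2.** Let $M=\lfloor0.002/\varpi\rfloor\ge10$. There are $R>0$ and times $t_n<T_n<t_{n+1}$, defined for $n\ge n_0$, with $t_n=\pi n/\varpi+O(1)$ and $t_n+M\le T_n$, such that the following holds. For every sequence $\kappa_n\in\{0,\dots,M-1\}$, system (1) has a solution with $\sup_t|x_t|\le R$ and
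$$(-1)^nx_{t_n+\kappa_n}\le-0.35,\qquad (-1)^nx_t\ge0.35\quad\text{for }t_n+\kappa_n<t\le T_n .$$
The topological entropy of the solutions bounded by $R$ is at least $(\varpi/\pi)\ln M$.

Entropy means the exponential growth rate of the number of $\varepsilon$-separated solutions, as $\varepsilon\to0$ [15]. Two different sequences $\kappa$ give solutions that differ by at least $0.7$ in the first half-cycle where they disagree. So the entropy bound follows from the first assertion. Note also that $|y_t|\le2R$.

The numerical inequalities below are used as follows. Collect like terms, insert the unfavourable bounds from Lemma 1, and split each maximum into its cases. Each inequality then says that an explicit function $E(w)$ is positive on $[0,1]$. This can be checked by hand from its values at $w=0,\frac12,1$ and the interpolation remainder $|w(w-\frac12)(w-1)|\max|E'''|/6$. For the main inequalities I record lower bounds for these three values, called the *margins*.

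**Step 1. A fixed point.** Put
$$f(x)=g(x)+(1-P)x,\qquad X=\langle.73,.677\rangle,\qquad N_*=3/\sqrt2,$$
$$N(x)=\psi(x)+N_*/2=1.5\,(x-1/\sqrt2)^2(x+\sqrt2),\qquad \Psi_t=\Phi_t+\Gamma N_*/2 .$$
Then $0\le N\le N_*$ on $[-\sqrt2,\sqrt2]$.

Number the half-cycles so that $\Phi>0$ for even $n$. In such a half-cycle, let $t_n$ be the first time with $\Psi_t\ge f(X)$. Let $T=T_n$ be the last integer not after the crest, and put $\tau=t_n+\kappa_n$. An index $j$ will refer to the time $\tau+j$. Put
$$J=T-200-\tau,\qquad v_j=\Psi_j-f(X),\qquad v_j'=(v_j-.008)_+ .$$
The increments $\Psi_{j+1}-\Psi_j$ are nonnegative and decreasing up to the crest, and are at most $.000208$. Thus $0\le v_j\le.000208(10+j)$. Define $u_j>X$ by
$$f(u_j)=f(X)+.025+1.25v_j .$$
Assign the following intervals, with $l_j$ given in Table 1.

| Time | Interval |
|---|---|
| $j=-3$, only if $\nu\le\frac12$ | $[.45,1.25]$ |
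| $j=-2$, only if $\nu\le\frac12$ | $[.45,1.05]$ |
| $j=-1$ | $[-1.08,-.58]$ |
| $j=0$ | $[-.86,-.35]$ |
| $j=1$ | $[.35,.8]$ |
| $j=2$ | $[l_2,.8]$ |
| $3\le j\le J$ | $[l_j,u_j]$ |
| $T-200<t\le T-2$ | $[.4,1.14]$ |
| $t=T-1,\ T$ | $[.4,1.355]$ |

For odd $n$, use the symmetry $(x,F)\mapsto(-x,-F)$. All remaining times are *free* and receive $[-R,R]$.

**Table 1.** An entry $a,b$ means $\langle a,b\rangle$.

| $j$ | $l_j$ | $\bar L_j$ | $\bar b_j$ | $D_j$ | $\eta_j$ |
|---|---|---|---|---|---|
| 2 | .510, .555 | .270, .127 | .0450, .0320 | .0900, .0560 | – |
| 3 | .575, .584 | .226, .108 | .0323, .0145 | .0490, .0310 | .0150, .0150 |
| 4 | .606, .599 | .197, .095 | .0227, .0103 | .0310, .0225 | .0072, .0107 |
| 5 | .625, .608 | .176, .086 | .0170, .0079 | .0230, .0185 | .0055, .0098 |
| 6–7 | .634, .615 | .161, .080 | .0135, .0064 | .0180, .0155 | .0041, .0080 |
| 8–11 | .651, .624 | .140, .070 | .0093, .0046 | .0125, .0125 | .0027, .0066 |
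| ≥12 | .669, .634 | .115, .058 | .0058, .0030 | .0080, .0090 | .0020, .0057 |

Send $x_t$ to the projection of $x_t+W_t-g(x_t)$ onto its interval. This is a continuous self-map of the product of the intervals. By the Schauder–Tychonoff theorem it has a fixed point. At that point, $W_t<g(x_t)$ forces $x_t$ to be the lower end of its interval, and $W_t>g(x_t)$ forces the upper end. Call these a *lower failure* and an *upper failure*. It remains to exclude both.

Since $\Gamma<1$, a large $R$ gives $|W_t|<g(R)$. So (5) holds at all free times.

Let $R_\infty$ be the upper limit, as $t\to\infty$, of the supremum of $|x_t|$ over all such fixed points, for all $n_0$ and $\kappa$. If $R_\infty\ge\sqrt2$, it is approached at free times, and (5) gives
$$(1-\Gamma)\psi(R_\infty)+(1.25-P-Q)R_\infty\le.9(1+\Gamma).$$
This contradicts (3). Hence $|x_t|<\sqrt2$ after a time independent of all choices.

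Put $N_t=N(x_t)$ after that time and $N_t=0$ before it. Then, uniformly,
$$G_t=\Psi_t-L_t+o(1),\qquad L_t=\sum_{i\ge1}\gamma_iN_{t-i}\in[0,\Gamma N_*].\tag{6}$$
The estimates below have strict slack, so a large $n_0$ absorbs the $o(1)$, which I omit. Fix an even $n$. With $d_j=x_{j+1}-x_j$ and $\Delta G_j=G_{j+1}-G_j$,
$$W_j=G_j-(1-P)x_{j+1}-d_{j+1},\qquad \omega_j:=W_{j+1}-W_j=\Delta G_j+Pd_{j+1}-d_{j+2}.\tag{7}$$

**Step 2. Before the switch.** For $-3\le j\le0$, (6) gives
$$G^-:=\langle.198,.158\rangle\le G_j\le G^+:=\langle.544,.322\rangle .$$
The intervals therefore give
$$\begin{aligned}
g(-.86)&<G^-+.35P-.8\le W_0,\\
g(-1.08)&<G^--.86P-.8\le W_{-1}\le G^+-.35P-.35<g(-.58).
\end{aligned}$$
For $\nu\le\frac12$ they also give
$$\begin{aligned}
g(.45)&<G^--1.08P+.35\le W_{-2}\le G^+-.58P+.86<g(1.05),\\
g(.45)&<G^-+.45P+.58\le W_{-3}\le G^++1.05P+1.08<g(1.25).
\end{aligned}$$
Among these times, only an upper failure at $j=0$ remains possible.

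**Step 3. The crest.** For $|t-T|\le200$,
$$.894+1.954\Gamma\le\Psi_t\le\bar\Psi:=\langle1.2,1.036\rangle .$$
Hence $G_t\ge.868$ there, $J\ge3000$ and $v_J\ge.63$.

Put $\Lambda=\langle1.08,1.13\rangle$. Then $W_t\ge.868-(1+P)\sqrt2>g(-\Lambda)$, so $x_t\ge-\Lambda$. Now let $T-200<t\le T+5$.

- If $x_{t+2}\ge-.8$, then $W_t\le\bar\Psi+\sqrt2P+.8$.
- Otherwise $W_{t+1}\le\bar\Psi-.8P+\Lambda<g(1.2)$, so $W_t\le\bar\Psi+1.2P+\Lambda$.

Both bounds are below $g(1.355)$, so $x_t\le1.355$. For $t\le T-2$ we also have $W_t\le\bar\Psi+1.355P-.4<g(1.14)$. Thus there is no upper failure.

Suppose $t$ is the latest lower failure in $(T-200,T]$, so that $x_t=.4$. On $(\tau,t]$ we have $N\le.718$, except for at most one value, which is below $1.744$. Therefore
$$G_t,\ G_{t+1}\ge.894+1.236\Gamma-1.026\gamma_1-.008\ge G^*:=\langle1.024,.945\rangle .$$
If $x_{t+1}\ge.5$, then $W_t\ge G^*+.5P-1.355>g(.4)$. Otherwise, (5) at $t+1$ gives
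$$\begin{aligned}PW_t&=PG_t+G_{t+1}-x_{t+3}-\big(g(x_{t+1})-P^2x_{t+1}\big)\\&\ge(1+P)G^*-1.355-.3143(Q+P^2)^{3/2}>Pg(.4),\end{aligned}$$
with margins $.005,\ .02,\ .01$. Both cases contradict the failure. So (5) holds on $(T-200,T]$.

The bound $G_t\ge G^*$ holds throughout this range. Since $G^*+.4P-1.14>g(.65)$ and $G^*+.65P-1.14>g(.74)$, we get $x_t\ge.74$ for $t\le T-5$. For $t\le T-6$, (7) then gives
$$g'(.74)|d_t|\le.718\gamma_1+.001+P|d_{t+1}|+|d_{t+2}| .$$
Here $(1+P)/g'(.74)<.88$, and the stationary bound is below $.074$. Thus
$$|d_j|\le.08\qquad(J<j\le J+10).\tag{8}$$

**Step 4. Between the switch and the crest.** We have $u_j\le1$. While $v_j'=0$, we also have $u_j\le X+.02$ and $N(u_j)\le.006$. Since $N'\le.527f'$ on $[X,1]$, the intervals imply
$$N_j\le m_j+.66v_j',\qquad m_j:=\max(N(l_j),.006)\qquad(j\ge2).$$
Let $\tilde N_j=\min(N_j,m_j)$ for $j\ge2$, and $\tilde N_j=N_j$ otherwise. Define
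$$b_j=\Psi_{j+1}-\Psi_j+\sum_{i\ge1}(\gamma_i-\gamma_{i+1})\max(\tilde N_{j-i},m_j)\ge0 .$$
The sequence $b_j$ is nonincreasing, because $m_j$ and $\gamma_i-\gamma_{i+1}$ are nonincreasing and $\tilde N_j\le m_j$. From (6),
$$b_j-2\gamma_1m_j-.66\gamma_1v_j'\le\Delta G_j\le b_j+.66\gamma_1v_j' .\tag{9}$$

Let $\bar N_j=N_*$ for $j\le0$. For $j=1,\dots,5$ let it be $.34,\ .125,\ .06,\ .04,\ .04$, and let it be $.03$ afterwards. Lemma 1 gives
$$L_j\le.635\sum_i\mu_i\bar N_{j-i}+.66\Gamma v_j',\qquad b_j\le.00021+.635\sum_i(\mu_i-\mu_{i+1})\bar N_{j-i}.$$
These sums decrease with $j$. They are nonnegative combinations of the $M_i$ and of the $\mu_i$, respectively, with $i\le j$. Logarithmic differentiation of the products $S_i$ in $\nu$ gives $M_i''\ge0$ and $\mu_i''\ge-12\mu_i|_{\nu=.465}$ for $i\le12$. So the first sum lies below its chord. The second exceeds its chord by at most 1.5% of its value at $w=0$. Evaluating at both ends gives
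$$L_j\le\bar L_j+.66\Gamma v_j',\qquad b_j\le\bar b_j,\qquad L_1\le\bar L_1:=\langle.302,.19\rangle .\tag{10}$$
Two of these bounds use extra information when $\nu\le\frac12$, namely $N_{-2}\le.44$ and $N_{-3}\le1.18$. This lowers the bound for $b_2$ by $.635[1.68(\mu_4-\mu_5)+.94(\mu_5-\mu_6)]$. It lowers the bound $L_1\le\Gamma N_*$ by $.464(1.68\mu_3+.94\mu_4)$.

For $j\ge2$, define
$$k_j=g'(l_j),\quad \alpha_j=1+\frac P{k_{j+1}},\quad \beta_j=1+\frac{P(1-P)}{k_{j+1}},\quad Y_j=\frac{\alpha_j}{k_j},\quad E_j=\frac{\beta_j\eta_{j+2}}{k_j}+10^{-4},$$
$$\bar\omega_j=\bar b_j+\frac{P\bar b_{j+1}}{k_{j+1}}+\beta_j\eta_{j+2}+.0002,\qquad \pi_j=\big(Y_{j+2}-1-P\lambda_j[1-(1-P)Y_{j+2}]\big)_+ .$$
Here $\lambda_j=\frac12$ for $j\le11$ and $\lambda_j=\frac14$ afterwards. Table 1 satisfies
$$g(l_j+D_j)-g(l_j)>\bar\omega_j,\tag{11}$$
$$f(X)-f(l_j)>\bar L_j+(1-P)D_j+D_{j+1},\tag{12}$$
$$\eta_j>\big(2\alpha_j\gamma_1m_j+\beta_jE_{j+2}+\pi_j\bar b_{j+2}\big)/k_j+10^{-4}\quad(j\ge3),\tag{13}$$
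$$.66\alpha_{12}\gamma_1+.16\beta_{12}<.16k_{12}.\tag{14}$$
The columns of Table 1 are monotone, so only the first index of each row needs checking.

**Table 2.** Margins, in units of $10^{-4}$.

| $j$ | (11) | (12) | (13) |
|---|---|---|---|
| 2 | 7, 19, 16 | 33, 22, 69 | – |
| 3 | 10, 6, 11 | 47, 17, 59 | 8, 5, 12 |
| 4 | 8, 5, 12 | 45, 13, 51 | 6, 5, 11 |
| 5 | 9, 4, 8 | 36, 14, 56 | 4, 4, 10 |
| 6 | 6, 2.9, 8 | 58, 9, 23 | 1, 1.1, 2 |
| 8 | 8, 5, 7 | 47, 10, 27 | 1.3, 1.8, 1.8 |
| 12 | 12, 6, 4 | 26, 11, 37 | 0.4, 2.2, 0.3 |

I claim that, for $3\le j\le J+4$, equation (5) holds, $x_j\in[l_j,u_j]$, and
$$-\eta_j-.16v_j'\le d_j\le\min(D_j,\ Y_jb_j+E_j)+.16v_j' .\tag{15}$$
For $j>J$ this follows from Step 3 and the identity $f(x_j)=G_j-(1-P)d_j-d_{j+1}$.

Let $2\le j\le J$, and assume the claim at later indices. Then $d_{j+1}=\lambda\omega_{j+1}$ with $\lambda_j\le\lambda\le1/k_{j+1}$. Applying (7) twice,
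$$\omega_j=\Delta G_j+P\lambda\Delta G_{j+1}-(1-P^2\lambda)d_{j+2}-P\lambda d_{j+3},$$
where $1-P^2\lambda>0$. Insert (9) and (15). The terms containing $v'$ vanish for $j\le11$. For $j\ge12$, (14) bounds their total by $k_j(.16v_j'+10^{-4})$. Apart from these terms,
$$\omega_j\le b_j+Pb_{j+1}/k_{j+1}+\beta_j\eta_{j+2}\le\alpha_jb_j+\beta_j\eta_{j+2}.\tag{16}$$
In the lower bound, monotonicity of $b_j$ shows that the $b$-terms contribute at least
$$\big[1+P\lambda-(1+P(1-P)\lambda)Y_{j+2}\big]b_{j+2}\ge-\pi_j\bar b_{j+2}.$$
With (13), this gives
$$-k_j(\eta_j+.16v_j')<\omega_j<\bar\omega_j+.16k_jv_j',\tag{17}$$
where the lower bound is asserted only for $j\ge3$.

A lower failure would give $x_{j+1}<l_j+D_j+.16v_j'$, by (11) and (17). Then (7), (10) and (12) would give $W_j>g(l_j)$, since $v_j$ outweighs all the $v'$-terms. This is a contradiction.

For $j\ge3$, an upper failure would give $x_{j+1}>u_j-\eta_j-.16v_j'$. Then
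$$W_j<\Psi_j-(1-P)u_j+(2-P)(.015+.16v_j)<g(u_j),$$
again a contradiction. For $j=2$, and likewise for $j=1$, the bound $N_0\ge1.78$ gives directly
$$W_j\le f(X)+.003-1.78\gamma_j+.8P-l_{j+2}<g(.8).$$
So (5) holds at $j$, and $g(x_{j+1})-g(x_j)=\omega_j$. For $j\ge3$, convexity of $g$ together with (11), (16) and (17) gives (15). This completes the induction, and also proves (5) at $j=2$.

**Step 5. No lower failure at $j=1$.** Suppose there is one, so that $x_1=.35$. Put $\xi_2=\langle.6,.58\rangle$ and $\xi_3=\langle.66,.632\rangle$. Write $g[a,b]$ for a secant slope. Then
$$g(\xi_3)-g(\xi_2)>\bar\omega_2>g(x_3)-g(x_2),\qquad g[l_2,\xi_2]>Pg'(\xi_3).$$
The first inequality has margins $.0003,\ .001,\ .003$.

If $x_2\ge\xi_2$, convexity gives $d_2\le\xi_3-\xi_2$. Also $\Delta G_1\le.00021+\gamma_1(N_*-N(.35))$. By (7),
$$W_1\ge g(\xi_2)-.00021-1.784\gamma_1-P(\xi_3-\xi_2)-\eta_3>g(.35),$$
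with margins $.0018,\ .013,\ .025$.

If $x_2\le\xi_2$, then
$$g'(\xi_3)(\xi_3-x_3)\ge g(\xi_2)-g(x_2)\ge g[l_2,\xi_2](\xi_2-x_2).$$
Hence $\xi_3-x_3\ge P(\xi_2-x_2)$, and
$$W_1\ge f(X)-\bar L_1+P\xi_2-\xi_3>g(.35),$$
with margins $.002,\ .007,\ .018$. Both cases contradict the failure.

**Step 6. No upper failure at $j=0$.** Suppose there is one, so that $x_\tau=-.35$ and $1.78<N_0<1.79$. Then $W_{-1}\ge G^--.35P-.8>g(-.98)$, which gives $N_{-1}\ge1.85$. The rest of the past is described by
$$e_j=\gamma_{j+1}(N_{-1}-1.85)+\sum_{i\ge2}\gamma_{j+i}N_{-i},$$
which is nonnegative, nonincreasing and convex in $j$.

Put $k=g'(X)$, $K=k+1-P$, $\zeta_j=x_j-X$, and $q_j=q(x_j)$, where $q(x)=1.5(x-X)^2(x+2X)$. The definition of $W_0$ and equation (5) at $j=1,2,3$ read
$$\begin{aligned}
W_0-g(X)&=v_0-L_0+P\zeta_1-\zeta_2,& k\zeta_1+q_1&=v_1-L_1+P\zeta_2-\zeta_3,\\
k\zeta_2+q_2&=v_2-L_2-(1-P)\zeta_3-d_3,& K\zeta_3+q_3&=v_3-L_3-(1-P)d_3-d_4 .
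\end{aligned}$$
Eliminate the $\zeta_j$ with the positive multipliers
$$h_1=P/k,\qquad h_2=(1-P^2/k)/k,\qquad h_3=(h_1-(1-P)h_2)/K .$$
Put $H=h_2+h_3=P/k+(1-P)/K$. The $v$-terms total at most $(k/K)v_1<.002$. Therefore
$$W_0-g(X)\le.002-1.85\gamma_1-e_0-h_1\big(\langle.086,.038\rangle+e_1+q_1\big)+HV,\tag{18}$$
$$V=\max\{L_2+q_2+d_3,\ \ L_3+q_3+(1-P)d_3+d_4\}.$$

To bound $V$, put $\ell=\langle.06,.026\rangle$ and $\Omega=\langle.031,.0245\rangle$. On $[.35,.8]$ we have $N\le2q+.01$. Together with $N_2\le.125$ and Lemma 1, this gives
$$L_2\le\ell+e_2+.076q_1,\qquad L_3,L_4\le.75\ell+e_3+.076q_1,$$
$$b_3\le\langle.016,.0072\rangle+\chi,\qquad \chi:=e_3-e_4+.015q_1 .$$
By (16) and convexity,
$$d_j\le\Omega/g'(x_j)+1.83\chi\qquad(j=3,4,5).$$

Put $\mathcal E=e_2+2(e_3-e_4)+.12q_1$ and $\xi=\langle.666,.636\rangle$. For $j=2,3,4$ we have $(1-P)\zeta_{j+1}\le.007$. So (7) gives
$$g(X)-g(x_j)\le\ell+.007+\Omega/k_3+\mathcal E<g(X)-g(\xi)+\mathcal E .$$
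These three points also satisfy $\zeta_j\le.85(X-\xi)$. For $j=3,4$ this follows from $x_j\le u_j$. For $j=2$ it follows from $k\zeta_2\le.003+(1-P)(X-l_3)+\eta_3$.

Chord bounds on $[l_2,\xi]$ and $[l_3,\xi]$, taken in the variable $g(x)$, now give
$$q_2,q_3\le q(\xi)+\Big(\frac k{g[l_2,\xi]}-1\Big)\mathcal E,\qquad \frac1{g'(x_3)},\frac1{g'(x_4)}\le\frac1{g'(\xi)}+4\mathcal E .$$
Since $(1-P)\Omega/g'(\xi)<\ell/4$, it follows that
$$V\le\ell+q(\xi)+\frac\Omega{g'(\xi)}+\Big(\frac k{g[l_2,\xi]}+.19\Big)\mathcal E .$$
The last coefficient, multiplied by $H$, is below $1.1$. Convexity of $e_j$ gives $e_2+2(e_3-e_4)\le\min(e_0,\frac43e_1)$. As $h_1>.26$,
$$1.1\,\mathcal E\le e_0+h_1(e_1+q_1).$$
Thus the unknown past drops out of (18), leaving
$$W_0\le g(X)+.002-1.85\gamma_1-h_1\langle.086,.038\rangle+H\Big(\ell+q(\xi)+\frac\Omega{g'(\xi)}\Big)<g(-.35).$$
The margins are $.0017,\ .003,\ .002$. This contradicts the failure.

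The fixed point therefore satisfies (5) at every time. It solves (1), and its intervals give the required switching times. ∎

### 3.2 Chaos control

The controller of [5] has two inputs. One input is enough to prescribe $x$, by the standard dead-beat construction.

**Proposition 3.** Replace $F_t$ in (1) by $F_t+U_t$, and let $x^*$ be any reference sequence. Write $r(z)=\sum r_tz^t$. The causal feedback
$$U_t=x^*_{t+2}-px_{t+1}+k_0x_t+\psi(x_t)-\sum_{j=1}^t\mu_jx_{t-j}-F_t-r_{t+2}$$
gives $x_t=x_t^*$ for all $t\ge2$, from every initial state. If $(x^*,y^*)$ is a solution from Theorem 2, then $U_t$ and $y_t-y_t^*$ are $O(t^{-\nu})$.

*Proof.* The value $x_{t+1}$ is determined by $x_0,y_0,\dots,y_t$, so the feedback is causal. The coefficient of $z^{t+2}$ in (2) gives $x_{t+2}=x^*_{t+2}$. If $x^*$ solves the uncontrolled system, subtraction gives, for $t\ge2$,
$$U_t=-\mu_t(x_0-x_0^*)-\mu_{t-1}(x_1-x_1^*)-(r_{t+2}-r^*_{t+2})=O(t^{-\nu}).$$
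The estimate for $y$ follows from $z\hat y=(1-z)^\nu\big(\hat x-x_0/(1-z)\big)$. ∎

## 4 Conclusion

With its full memory and the published parameters, the discrete fractional order memristive Duffing oscillator is chaotic for every order in $[0.465,0.565]$. At $\varpi=0.0002$, any decimal sequence can be written in its switching times, and the entropy is at least $1.46\times10^{-4}$ per step. As the forcing slows, the number of available symbols grows like $1/\varpi$.

The theorem concerns bounded solutions. It does not assert that they attract nearby states, or confirm the period-doubling diagrams of [5]. Each of them can, however, be tracked from any initial state with one vanishing control input.
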